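\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\comp}{comp}

\begin{document}
\sloppy

\begin{center}
{\LARGE\bf Relative Heat Traces and Zeta Functions\\[2mm]
of Open Manifolds by Weighted Resolvents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Consider two generalized Dirac operators on an open manifold of bounded
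geometry whose defining data have finite $L_1$--Sobolev distance. By a theorem
of Eichhorn, their heat operators differ by a trace class operator, and this
leads to relative $\zeta$--functions, determinants and torsion. We give a short
proof without heat kernel estimates. It rests on one weight function, the
resolvent identity and H\"older's inequality for Schatten classes.
\end{abstract}

\section{Introduction}

The heat operator of an open manifold of bounded geometry has no trace, so
spectral invariants have to be attached to pairs of operators. Here bounded
geometry of order $k$ for a bundle with connection $E\to(M^n,g)$ means
\begin{align*}
(I)&\qquad \inf_{x\in M} r_{inj}(x)>0,\\
(B_k)&\qquad \nabla^iR^g \text{ and } \nabla^iR^E \text{ are bounded for } 0\le i\le k .
\end{align*}
Let $D$ and $D'$ be generalized Dirac operators of bounded geometry whose
metrics, connections and Clifford multiplications differ by tensors with $r$
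integrable derivatives, $k\ge r>n+2$. The main theorem of Eichhorn's paper
\cite{E97} (5.1, 5.3, 6.1 and 6.8 there) says that
\begin{equation}\label{i1}
e^{-tD^2}-e^{-tD'^2}
\end{equation}
and, if $r>n+3$, also
\begin{equation}\label{i2}
De^{-tD^2}-D'e^{-tD'^2}
\end{equation}
have finite trace norm, locally uniformly in $t>0$. When the essential spectrum
of $D^2$ does not contain $0$, he goes on to obtain a relative $\zeta$--function
which is meromorphic for $\re s>-1$ and regular at $0$, hence a relative
determinant and a relative analytic torsion (8.3--8.5 there).

We prove all these statements. The condition $r\ge n+2$ suffices for both
\eqref{i1} and \eqref{i2}, and bounded geometry is required of only one of the
two operators.

The proof in \cite{E97}, taken up again in \cite{E01}, starts from Duhamel's
formula. It splits this into sixteen integrals and factors the integrands into
Hilbert--Schmidt operators, using off-diagonal heat kernel bounds, the wave
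equation and Buser's inequality. M\"uller and Salomonsen \cite{MS} and Aldana
\cite{Al} also use Duhamel's formula and heat kernel bounds, for scalar
Laplacians and without $(I)$. The scattering results \cite{HPW,BG} have weaker
geometric hypotheses, but their trace class statements concern the
perturbation with a smoothing factor on both sides.

Our argument is the following. The coefficients of $D-D'$ are dominated by an
integrable function $w$ for which $\log w$ is Lipschitz. The resolvents of $D$
and $D'$ act on the spaces $w^sL_2$, and each of them lies in the Schatten class
$S_{n+1}$ if we give up a factor $w^{1/(n+1)}$. The operator $D-D'$ gains a whole
factor $w$, which pays for $n+1$ resolvents. So the difference of two products
of $n+1$ resolvents is of trace class, and Cauchy's formula gives \eqref{i1} and
\eqref{i2} together. No adjoints occur, so it does not matter that $D$ and $D'$
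are self-adjoint for different scalar products. The same weighted estimate
controls the remainder in the small time expansion of the relative heat trace,
a point which is only sketched in \cite[8.2]{E97}.

The ingredients are classical. Conjugating a resolvent by a weight is the method
of Combes and Thomas \cite{CT}. Sharing the decay of a perturbation among several
resolvents comes from Euclidean scattering theory, see Reed and Simon \cite{RS}
and Yafaev \cite{Y}, and summing Schatten bounds over a cover goes back to Birman
and Solomyak \cite{BS}. Weighted spaces on manifolds are used in \cite{MS}, and
our $w$ is a cruder version of the auxiliary function in \cite[(5.36)]{E97}. The
terms of the small time expansion are those of Seeley \cite{Se}, computed with
plane waves as in \cite{N}. The framework for relative $\zeta$--functions is
M\"uller's \cite{M}.

Section 2 fixes notation and lists the standard facts that we quote. Section 3
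states the assumptions on the pair $D,D'$. The weight is constructed in
section 4, and the trace class theorem follows in section 5. Section 6 gives the
small time expansion, and section 7 derives $\zeta$--functions, determinants and
torsion from it. We do not treat the applications to index theory in
\cite[section 7]{E97}.

\section{Clifford structures, charts and Sobolev spaces}

Let $M^n$ be a connected open manifold and $E\to M$ a complex vector bundle of
rank $N$; real bundles are complexified. A \emph{Clifford structure}
$(g,h,c,\nabla)$ consists of a Riemannian metric $g$, a hermitian metric $h$ on
$E$, a bundle map $c:TM\to\operatorname{End}E$ with skew-adjoint values and
$c(X)^2=-g(X,X)$, and a metric connection $\nabla$ on $E$ for which $c$ is
parallel. In a chart with a frame of $E$ we write $c_i=c(\partial_i)$ and
$\nabla_j=\partial_j+\omega_j$. The generalized Dirac operator is
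\begin{equation}\label{dirac}
D=\sum_{i,j}g^{ij}c_i(\partial_j+\omega_j)=:\sum_{j=1}^nA^j\partial_j+A^0 .
\end{equation}
It satisfies the Weitzenb\"ock formula $D^2=\nabla^*\nabla+\mathcal R$ with
$|\mathcal R|\le C|R^E|$, and it is essentially self-adjoint on $C_c^\infty$ if
$g$ is complete \cite[II.8.2, II.5.7]{LM}. Both facts remain true for data of
class $C^2$, the second by the usual cutting off and Friedrichs mollification.

As in \cite{E97}, $W^{p,r}$ is the space of sections whose covariant derivatives
of order $\le r$ lie in $L_p$, and $W^1=W^{2,1}$. For complete $g$ the space
$C_c^\infty$ is dense in $W^1$. On a Euclidean ball or torus we write
$H^j=W^{2,j}$. We quote three more groups of standard facts.

\medskip\noindent
{\bf Charts.} Assume $(I)$ and $(B_k)$, $k\ge2$. For small $\varrho>0$ choose a
maximal $\varrho$--separated set $x_1,x_2,\dots$ and put
$B_\nu=B_{3\varrho}(x_\nu)$. By volume comparison, the cover $\{B_\nu\}$ has
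bounded multiplicity, and a ball of radius $R$ contains at most $Ce^{CR}$ of the
$x_\nu$. Normal coordinates and a radially parallel orthonormal frame
$e_1,\dots,e_N$ identify $E|_{B_\nu}$ with $B\times\C^N$, where $B\subset\R^n$ is
a fixed ball. The functions $g_{ij}$, $g^{ij}$, $\omega_j$ and the Christoffel
symbols are bounded in $C^{k-1}(B)$, uniformly in $\nu$ \cite{E91}. So are the
$c_i$, since $\nabla c=0$. Normalizing the copies of a fixed bump function, one
obtains real $\varphi_\nu\in C_c^\infty(B_\nu)$ with the same bounds and
$\sum\varphi_\nu^2=1$ (cf.\ \cite[Appendix 1]{Sh}).

\medskip\noindent
{\bf Sobolev spaces on $B$} (\cite[Ch.~4]{AF}, \cite[Ch.~13, \S3]{T}). Let
$r\ge n+2$ and $\frac n2<m<r-\frac n2$ be integers. There are continuous
inclusions
\begin{equation}\label{emb}
W^{1,r}\subset H^m\cap C^2(\overline B),\qquad H^m\subset C^0(\overline B),
\end{equation}
and multiplication is continuous as a map
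\begin{equation}\label{mult}
H^m\times H^j\to H^j\ \ (0\le j\le m),\qquad
W^{1,r}\times W^{1,j}\to W^{1,j}\ \ (0\le j\le r).
\end{equation}
For an invertible matrix function $F$,
\begin{equation}\label{inv}
|F^{-1}|_{H^m}\ \text{ is bounded in terms of }\ |F|_{H^m}\ \text{ and }\ \sup|F^{-1}| .
\end{equation}

\noindent
{\bf Schatten classes} \cite[Ch.~2, 3]{Si}. A compact operator between Hilbert
spaces is in $S_p$ if its singular values are in $\ell^p$. This is a two-sided
ideal. By H\"older's inequality, a product of $p$ operators from $S_p$ is of
trace class, and its trace norm $|\cdot|_1$ is at most the product of their
$S_p$--norms. Passing to an equivalent scalar product changes neither $S_p$ nor
the trace.

\section{Pairs of Clifford structures in one component}

From now on we work under the following hypotheses.

\begin{assumptions}
Let $k\ge r\ge n+2$ be integers. Let $(g,h,c,\nabla)$ be a smooth Clifford
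structure on $E$ with $(I)$ and $(B_k)$, and let $(g',h',c',\nabla')$ be a second
one, at least of class $C^2$, such that
\begin{gather}
C^{-1}g\le g'\le Cg,\qquad C^{-1}h\le h'\le Ch,\label{A1}\\
c'-c\in W^{1,r},\qquad \nabla'-\nabla\in W^{1,r}.\label{A2}
\end{gather}
All norms and charts refer to the first structure. The two Dirac operators are
$D$ and $D'$.
\end{assumptions}

\begin{remark}
The components in \cite{E97} are the classes of finite Sobolev distance, and we
take this as their definition. Thus 5.1 and 5.3 of \cite{E97} concern the case
$(g',h',c')=(g,h,c)$. In 6.1 and 6.8 there, both structures are smooth and of
bounded geometry, and the conditions (6.1), (6.2), (6.4), (Clm) of that paper
contain \eqref{A1} and \eqref{A2} with the two structures interchanged. Our
conclusions are symmetric in $D$ and $D'$, so these cases are covered as well.
\end{remark}

Let $m$ be the largest integer smaller than $r-\frac n2$. Then
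$\frac n2+1\le m\le k-1$. Constants $C$ and $O$--terms may depend on the two
structures, but never on the index $\nu$ of the chart.

\begin{lemma}\label{coeff}
There are $\delta_\nu>0$ with $\sum\delta_\nu<\infty$ such that, in the chart
$B_\nu$,
\[
|A^j|_{H^m}\le C,\qquad |A^j-A'^j|_{H^m}\le C\delta_\nu,\qquad 0\le j\le n .
\]
\end{lemma}

\begin{proof}
Let $\delta_\nu$ be $2^{-\nu}$ plus the $W^{1,r}$--norms over $B_\nu$ of the two
tensors in \eqref{A2}. The sum is finite because the cover has bounded
multiplicity. Since $r\le k$, covariant and Euclidean $W^{1,r}$--norms on $B_\nu$
are uniformly equivalent. By \eqref{emb}, $c_i'-c_i$ and $\omega_j'-\omega_j$ are
$O(\delta_\nu)$ in $H^m$ and in $C^2$. Now $H^m$ is an algebra and
$c_ic_j+c_jc_i=-2g_{ij}$, so $g'-g$ is $O(\delta_\nu)$ in $H^m$. By \eqref{A1}
and \eqref{inv}, so is $g'^{-1}-g^{-1}=g'^{-1}(g-g')g^{-1}$. Insert these bounds
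into \eqref{dirac}.
\end{proof}

By \eqref{A1}, the two structures define the same space $L_2$, with equivalent
scalar products.

\begin{lemma}\label{dom}
Each of $D$, $D'$ is self-adjoint on the domain $W^1$ for its own scalar product,
and its graph norm is equivalent to the norm of $W^1$.
\end{lemma}

\begin{proof}
Both metrics are complete, by $(I)$ and \eqref{A1}. We have just seen that the
$\omega_j'$ are uniformly bounded in $C^2$, so $\nabla'-\nabla$ and the curvature
of $\nabla'$ are bounded. By the Weitzenb\"ock formula, both graph norms are
equivalent to the $W^1$--norm on the common core $C_c^\infty$.
\end{proof}

\section{Weighted resolvent estimates}

The number of centres in a ball grows at most exponentially with the radius. So
we can fix $\kappa$ with $\sup_\mu\sum_\nu e^{-\kappa d(x_\mu,x_\nu)}<\infty$. Set
\[
w(x)=\sum_\mu\delta_\mu e^{-\kappa d(x,x_\mu)},\qquad w_\nu=w(x_\nu).
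\]
The function $w$ is positive and bounded, and $w(x)\le e^{\kappa d(x,y)}w(y)$ by
the triangle inequality. Hence $\log w$ is Lipschitz, and
\begin{equation}\label{w}
|d\log w|\le\kappa,\qquad C^{-1}w_\nu\le w\le Cw_\nu\ \text{on }B_\nu,\qquad
\delta_\nu\le w_\nu,\qquad \sum_\nu w_\nu<\infty .
\end{equation}
For $s\in\R$ consider the Hilbert spaces
\[
\cL_s=w^sL_2,\qquad \cW_s=w^sW^1,
\]
normed so that multiplication by $w^s$ is unitary. They decrease as $s$
increases. Write
\[
\eta=D-D',\qquad p=n+1,\qquad
\Lambda=\{z\in\C:\ |\im z|\ge K+\tfrac12|\re z|\}.
\]

\begin{lemma}\label{key}
If $K\ge1$ is large enough, the following statements hold uniformly for
$|s|\le1$ and $z\in\Lambda$.

\noindent{\bf a.} The operator $\eta:\cW_s\to\cL_{s+1}$ is bounded.

\noindent{\bf b.} The operator $z-D:\cW_s\to\cL_s$ has an inverse $G(z)$, and
\[
|G(z)\Phi|_{\cW_s}+|z|\,|G(z)\Phi|_{\cL_s}\le C|\Phi|_{\cL_s}.
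\]
The same is true of $z-D'$ and its inverse $G'(z)$.

\noindent{\bf c.} The inclusion $\cW_s\subset\cL_{s-1/p}$ belongs to $S_p$.
\end{lemma}

\begin{proof}
a. By Lemma \ref{coeff}, \eqref{emb} and \eqref{w}, we have pointwise
$|\eta(w^s\Psi)|\le Cw^{s+1}(|\Psi|+|\nabla\Psi|)$.

b. On $W^1$ we have $w^{-s}Dw^s=D+V$, where $V=s\,c(\operatorname{grad}\log w)$ is
bounded. By Lemma \ref{dom}, $(z-D)^{-1}$ has norm at most $C/|\im z|$ on $L_2$,
and $K\le|z|\le3|\im z|$ on $\Lambda$. For large $K$, a Neumann series therefore
shows that $z-D-V:W^1\to L_2$ is bijective, with an inverse of norm at most
$C/|z|$ on $L_2$. If $(z-D-V)\Psi=\Phi$, it follows that
$|D\Psi|_{L_2}\le C|\Phi|_{L_2}$, and hence $|\Psi|_{W^1}\le C|\Phi|_{L_2}$. The
proof for $D'$ is the same.

c. We must show that multiplication by $w^{1/p}$, as a map $W^1\to L_2$, is in
$S_p$. Regard $B$ as a subset of the torus $T=\R^n/2\pi\mathbb Z^n$ and factor
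this map as
\[
W^1\longrightarrow\bigoplus_\nu H^1(T,\C^N)\longrightarrow
\bigoplus_\nu L_2(T,\C^N)\longrightarrow L_2,
\]
where the three arrows are
\[
\Psi\mapsto(\varphi_\nu\Psi),\qquad
(\Psi_\nu)\mapsto(w_\nu^{1/p}\Psi_\nu),\qquad
(\Psi_\nu)\mapsto\sum_\nu(w/w_\nu)^{1/p}\varphi_\nu\Psi_\nu .
\]
The outer ones are bounded, since the cover has bounded multiplicity. The middle
one is diagonal in the Fourier basis. The sum of the $p$--th powers of its
singular values is
\[
N\sum_\nu w_\nu\sum_{\xi\in\mathbb Z^n}(1+|\xi|^2)^{-p/2}<\infty .\qedhere
\]
\end{proof}

We fix such a $K$. Because the spaces are nested, the inverses in b.\ for
different $s$ are restrictions of one another.

\section{Trace class property under variation of the Clifford structure}

We can now prove the main theorem.

\begin{theorem}\label{main}
Under the assumptions of section 3, for every integer $j\ge0$ and every $t>0$ the
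operator $D^je^{-tD^2}-D'^je^{-tD'^2}$ is of trace class, and
\[
\big|D^je^{-tD^2}-D'^je^{-tD'^2}\big|_1\le C_j\,e^{3K^2t}\,t^{-(n+j+1)/2}.
\]
In particular, the trace norm is bounded on every interval
$[a_0,a_1]\subset(0,\infty)$.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_p\in\Lambda$, and put $G_l=G(z_l)$, $G_l'=G'(z_l)$. The resolvent
identity $G_l-G_l'=G_l\eta G_l'$ gives
\[
G_1\cdots G_p-G_1'\cdots G_p'
=\sum_{l=1}^pG_1\cdots G_l\,(\eta G_l')\,G_{l+1}'\cdots G_p' .
\]
Read the $l$--th term as the composition
\[
\cL_0\xrightarrow{\ G_{l+1}'\cdots G_p'\ }\cL_{l/p-1}
\xrightarrow{\ \eta G_l'\ }\cL_{l/p}
\xrightarrow{\ G_1\cdots G_l\ }\cL_0 .
\]
The middle arrow is bounded by Lemma \ref{key} a, b. The outer arrows together
contain $p$ resolvents. Each of these is used as a map $\cL_s\to\cL_{s-1/p}$ with
$|s|\le1$, and so has bounded $S_p$--norm by Lemma \ref{key} b, c. H\"older's
inequality yields
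\begin{equation}\label{prod}
|G_1\cdots G_p-G_1'\cdots G_p'|_1\le C,
\end{equation}
with $C$ independent of $z_1,\dots,z_p$.

Let $\gamma$ be the oriented boundary of $\Omega=\C\setminus\Lambda$. On
$\overline\Omega$ we have
\begin{equation}\label{gauss}
\re z^2\ge\tfrac13|z|^2-3K^2 .
\end{equation}
Put $f(z)=z^je^{-tz^2}$. Cauchy's formula for $(iK-z)^nf(z)$ and the spectral
theorem give
\[
f(D)-f(D')=\frac1{2\pi i}\int_\gamma(iK-z)^nf(z)
\big[G(iK)^nG(z)-G'(iK)^nG'(z)\big]\,dz .
\]
The integral converges in operator norm, and balls of the trace norm are closed
in that norm. So \eqref{prod} and \eqref{gauss} imply
\[
|f(D)-f(D')|_1\le Ce^{3K^2t}\int_\gamma|z|^{n+j}e^{-t|z|^2/3}\,|dz|
\le C_je^{3K^2t}t^{-(n+j+1)/2}.\qedhere
\]
\end{proof}

\begin{example}
Let $E=\Lambda^*T^*M\otimes\C$ and $c(X)=g(X,\cdot)\wedge{}-i_X$. Then $D=d+d^*$
and $D^2=\bigoplus_q\Delta_q$. Suppose that $g$ satisfies $(I)$ and $(B_k)$, that
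$k\ge r>n+2$, and that $g'\in\comp(g)$. The last condition means that $g'$ is
quasi-isometric to $g$, that $g'-g\in L_1$, and that
$S=\nabla^{g'}-\nabla^g\in W^{1,r-1}$. Since $\nabla^{g'}g'=0$,
\[
\nabla^g(g'-g)=S*g+S*(g'-g),
\]
where $*$ denotes a sum of contractions. Using \eqref{mult} in each chart, we
obtain $g'-g\in W^{1,r-1}$ by induction on the order. The tensor $c'-c$ is linear
in $g'-g$, and $\nabla'-\nabla$ is linear in $S$. Both are of class $C^2$ by
\eqref{emb}. So the assumptions of section 3 hold with $r-1$ in place of $r$.
Taking $j=0$ and $j=2$ in Theorem \ref{main} and restricting to $q$--forms gives
the next statement.
\end{example}

\begin{corollary}
For $g$, $g'$ as in the example, the operators $e^{-t\Delta_q}-e^{-t\Delta_q'}$
and $\Delta_qe^{-t\Delta_q}-\Delta_q'e^{-t\Delta_q'}$ have finite trace norm,
locally uniformly in $t>0$. \qed
\end{corollary}

\section{The relative heat trace for small times}

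Fix a $\nabla$--parallel endomorphism $\Pi$ of $E$. The cases we need are the
identity and the projection onto $q$--forms. Set
\[
\theta(t)=\tr\,\Pi\big(e^{-tD^2}-e^{-tD'^2}\big).
\]

\begin{theorem}\label{small}
There are constants $a_l$ such that, for $0<t\le1$,
\[
\theta(t)=\sum_{l=0}^{m-1}a_l\,t^{l-n/2}+O(t^{m-n/2}).
\]
\end{theorem}

\begin{proof}
We write $\theta$ as a sum over the charts and expand the $\nu$--th term with
coefficients $O(w_\nu)$ and remainder $O(w_\nu t^{m-n/2})$. This suffices, since
$\sum w_\nu<\infty$.

\medskip\noindent
{\bf 1. Plane waves.} A trace class operator $Y$ on $L_2$ satisfies
$\tr Y=\sum_\nu\tr(\varphi_\nu Y\varphi_\nu)$, and
\[
\tr(\varphi_\nu Y\varphi_\nu)=(2\pi)^{-n}\sum_{\alpha=1}^N\int_{\R^n}
\big\langle Y(e^{ix\xi}\varphi_\nu e_\alpha),\,e^{ix\xi}\varphi_\nu e_\alpha\big\rangle\,d\xi,
\]
where $\langle\,,\rangle$ is the Euclidean scalar product of $L_2(B,\C^N)$. For
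rank one this is Plancherel's formula, and the general case follows from the
singular value expansion. Fix $\nu$ and $\alpha$, and put
$\Phi=\varphi_\nu e_\alpha$, $\Psi=\Pi^*\Phi$. In our frame $\Pi$ is a constant
matrix, so $\Phi$ and $\Psi$ are bounded in $H_0^m(B)$. Let
\[
\tilde G=e^{-ix\xi}G(z)e^{ix\xi}
\]
act on $L_2(B,\C^N)$, by extension by zero and restriction to $B_\nu$, and define
$\tilde G'$ likewise. For $t\le1$ the contour $t^{-1/2}\gamma$ lies in $\Lambda$.
By Cauchy's formula, the contribution of $(\nu,\alpha)$ to $\theta(t)$ is a
universal constant times
\begin{equation}\label{loc}
\int_{\R^n}\int_{t^{-1/2}\gamma}e^{-tz^2}
\big\langle(\tilde G-\tilde G')\Phi,\Psi\big\rangle\,dz\,d\xi .
\end{equation}
By Lemma \ref{key}, $G-G'=G\eta G'$ has norm at most $C/|z|$ as a map
$\cL_0\to\cL_1$. Hence, in operator norm,
\begin{equation}\label{Gt}
|\tilde G|,\ |\tilde G'|\le C/|z|,\qquad|\tilde G-\tilde G'|\le Cw_\nu/|z| .
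\end{equation}

\noindent
{\bf 2. Symbols.} On $B$ we have $e^{-ix\xi}De^{ix\xi}=D+\sigma$, where
$\sigma=i\sum_{j\ge1}A^j\xi_j$ and $\sigma^2=|\xi|_g^2$. Put
\[
Q=(z-\sigma)^{-1}=\frac{z+\sigma}{z^2-|\xi|_g^2},\qquad \lambda=|\xi|+|z|,
\]
and define $\sigma'$, $Q'$ from $D'$. Choose $\varepsilon>0$ such that
$|\xi|_g,|\xi|_{g'}\ge2\varepsilon|\xi|$ in all charts, and let $Z$ be the cone of
all $(\xi,z)\ne0$ with $|\im z|\ge\frac12|\re z|$ or $|z|\le\varepsilon|\xi|$. On
$Z\cap\{\lambda=1\}$ the functions $Q$, $Q'$ are uniformly bounded, and hence
bounded in $H^m$ by \eqref{inv}. Also $Q-Q'=Q(\sigma-\sigma')Q'$. By Lemma
\ref{coeff} and homogeneity, we have on $Z$
\begin{equation}\label{Q}
|Q|_{H^m},\ |Q'|_{H^m}\le C/\lambda,\qquad|Q-Q'|_{H^m}\le Cw_\nu/\lambda .
\end{equation}
For $0\le j\le m$ let $X^j=H_0^j(B,\C^N)$, and let $X^{-j}$ be its dual, viewed as
a space of distributions. By \eqref{mult} and duality, $H^m$ acts continuously by
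multiplication on $X^j$ for $|j|\le m$. So for $-m<j\le m$, as operators
$X^j\to X^{j-1}$,
\begin{equation}\label{DX}
|D|,\ |D'|\le C,\qquad|D-D'|\le Cw_\nu .
\end{equation}

\noindent
{\bf 3. Expansion of the resolvent.} We have $\tilde G(z-\sigma-D)=1$ on $X^1$ and
$(z-\sigma-D)\tilde G=1$ on $X^0$. Therefore
\[
\tilde G=Q+\tilde GDQ\ \text{ on }X^1,\qquad
\tilde G=Q+QD\tilde G\ \text{ on }X^0 .
\]
Applying each identity $m$ times gives, as maps $X^m\to X^{-m}$,
\[
\tilde G=\sum_{j=0}^{2m-1}Q(DQ)^j+(QD)^m\,\tilde G\,(DQ)^m .
\]
Subtract the same formula for $D'$, and in each product exchange one factor at a
time. From \eqref{Gt}--\eqref{DX} we obtain, for $z\in\Lambda$,
\begin{equation}\label{exp}
\big\langle(\tilde G-\tilde G')\Phi,\Psi\big\rangle
=\sum_{j=0}^{2m-1}T_j(\xi,z)+O\big(w_\nu|z|^{-1}\lambda^{-2m}\big).
\end{equation}
Here $T_j=\langle(Q(DQ)^j-Q'(D'Q')^j)\Phi,\Psi\rangle$ is defined on all of $Z$,
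is holomorphic in $z$, and satisfies
\begin{equation}\label{hom}
|T_j|\le Cw_\nu\lambda^{-j-1},\qquad
T_j(u\xi,uz)=u^{-j-1}T_j(\xi,z)\quad(u\in\R\setminus\{0\}).
\end{equation}

\noindent
{\bf 4. Scaling.} Insert \eqref{exp} into \eqref{loc} and replace $(\xi,z)$ by
$t^{-1/2}(\xi,z)$. Since $2m>n$, the remainder is absolutely integrable and
contributes $O(w_\nu t^{m-n/2})$. The term $T_j$ contributes
\[
t^{(j-n)/2}\int_{\R^n}F_j(\xi)\,d\xi,\qquad
F_j(\xi)=\int_\gamma e^{-z^2}T_j(\xi,z)\,dz .
\]
By \eqref{hom}, $F_j=O(w_\nu)$. For $|\xi|\ge1$ we may replace $\gamma$ by the
boundary of $\Omega\cap\{|z|>\varepsilon|\xi|\}$, because $T_j$ is holomorphic on
the disc $|z|\le\varepsilon|\xi|$. Then \eqref{gauss} and \eqref{hom} give
$|F_j(\xi)|\le Cw_\nu e^{-\varepsilon^2|\xi|^2/4}$. So $\int F_j$ converges and is
$O(w_\nu)$. Finally, \eqref{hom} with $u=-1$ gives $F_j(-\xi)=(-1)^jF_j(\xi)$, so
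the terms with odd $j$ vanish.
\end{proof}

\begin{remark}
If $r>n+2$, then $m\ge[\frac{n+3}2]+1$. This gives the order of the remainder
stated in \cite[8.2]{E97}.
\end{remark}

\section{Relative $\zeta$--functions, determinants and torsion}

It remains to control $\theta$ for large times.

\begin{lemma}\label{large}
The essential spectra $\sigma_e(D^2)$ and $\sigma_e(D'^2)$ coincide. If they do
not contain $0$, then the spectral projections $P$, $P'$ onto $\ker D$, $\ker D'$
have finite rank, and there is $\beta>0$ such that for $t\ge1$
\[
\theta(t)=\theta_\infty+O(e^{-\beta t}),\qquad\theta_\infty=\tr\Pi(P-P').
\]
\end{lemma}

\begin{proof}
The essential spectrum is defined by the Fredholm property, so it does not depend
on the scalar product. The first claim therefore follows from the compactness of
$e^{-D^2}-e^{-D'^2}$. If $0\notin\sigma_e$, then $P$ and $P'$ have finite rank,
and the semigroups $U_t=e^{-tD^2}-P$ and $U_t'=e^{-tD'^2}-P'$ have norm
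$O(e^{-2\beta t})$ for some $\beta>0$. Write $t=lu$ with $l=[t]$ and $1\le u\le2$.
Then
\[
U_t-U_t'=\sum_{i=0}^{l-1}(U_u)^i\,(U_u-U_u')\,(U_u')^{l-1-i}.
\]
By Theorem \ref{main}, $|U_u-U_u'|_1\le C$. Hence
$|U_t-U_t'|_1\le Cte^{-2\beta t}$.
\end{proof}

\begin{definition}
If $\inf\sigma_e(D^2)>0$, put
\[
\zeta_1(s)=\frac1{\Gamma(s)}\int_0^1t^{s-1}\theta(t)\,dt,\qquad
\zeta_2(s)=\frac1{\Gamma(s)}\int_1^\infty t^{s-1}\theta(t)\,dt,
\]
for $\re s>\frac n2$ and $\re s<0$ respectively.
\end{definition}

\begin{theorem}\label{zeta}
Suppose that the assumptions of section 3 hold and that $\inf\sigma_e(D^2)>0$.
Then $\zeta_1$ and $\zeta_2$ continue meromorphically to the half plane
$\re s>\frac n2-m$, which contains $\re s>-1$, and both are holomorphic at $s=0$.
In particular, taking $\Pi=1$, the relative $\zeta$--function and the relative
determinant
\[
\zeta(s,D^2,D'^2)=\zeta_1(s)+\zeta_2(s),\qquad
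\det(D^2,D'^2)=e^{-\zeta'(0,D^2,D'^2)}
\]
are well defined.
\end{theorem}

\begin{proof}
By Theorem \ref{small} and Lemma \ref{large}, the functions
\[
\Gamma(s)\zeta_1(s)-\sum_{l=0}^{m-1}\frac{a_l}{s+l-\frac n2}
\qquad\text{and}\qquad
\Gamma(s)\zeta_2(s)+\frac{\theta_\infty}s
\]
extend holomorphically to $\re s>\frac n2-m$. All the poles are simple, and
$1/\Gamma$ is entire and vanishes at $0$.
\end{proof}

\begin{corollary}
Let $g$ satisfy $(I)$ and $(B_k)$, let $k\ge r>n+2$ and $g'\in\comp(g)$, and
suppose that $\inf\sigma_e(\Delta_q)>0$ for $0\le q\le n$. Then each
$\zeta(s,\Delta_q,\Delta_q')$ is meromorphic for $\re s>-1$ and holomorphic at
$0$. Hence
\[
\log\tau(M,g,g')=\frac12\sum_{q=0}^n(-1)^q\,q\,\zeta'(0,\Delta_q,\Delta_q')
\]
defines a relative analytic torsion.
\end{corollary}

\begin{proof}
Apply Theorem \ref{zeta} to the example of section 5, with $\Pi$ the projection
onto $q$--forms.
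\end{proof}

\begin{remark}
The customary factor $q$ is absent in \cite[8.5]{E97} and present in \cite{E01}.
Each summand exists separately, so the corollary covers both conventions.
\end{remark}

\end{document}
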